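\documentclass{article}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title{Fields with bounded local degrees: a short proof of Checcoli's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Checcoli proved that a Galois extension of $\Q$ has uniformly bounded local degrees exactly when its group has finite exponent. She also showed that such a field need not lie in the compositum $\Q^{(d)}$ of the number fields of degree at most $d$, for any $d$, and that the subfields of $\Q^{(d)}$ need not be generated by elements of bounded degree. We give a short proof of all these statements. The two counterexamples come from the signs of the conjugates of the numbers $\theta+\lfloor\theta\rfloor$, where $\theta$ is a sum of square roots of primes; they require no extraspecial groups, no representation theory and no inverse Galois theory. The only deep result we use is Zelmanov's theorem on groups of prime power exponent, and we show that for odd primes it follows in turn from Checcoli's theorem.
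\end{abstract}

\section*{Introduction}

This note compares three ways in which an infinite Galois extension $K$ of $\Q$ can resemble a number field.

The first is local. We say that $K$ has \emph{uniformly bounded local degrees} if a single constant bounds the degree over $\Q_p$ of every $p$-adic completion of $K$, for all primes $p$. The second is that $K$ lies in some $\Q^{(d)}$, the field generated by all algebraic numbers of degree at most $d$. The third is that, for some constant $\delta$, each number field inside $K$ is generated by elements of degree at most $\delta$ over $\Q$.

Bombieri and Zannier \cite{BZ}, in their study of the Northcott property, observed that the second property implies the first. Checcoli and Zannier \cite{CZ} showed that the converse fails, and Checcoli \cite{Ch} completed the picture as follows.

\begin{mainthm}[Checcoli]\label{main}
For an infinite Galois extension $K$ of $\Q$, these statements are equivalent:
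\begin{enumerate}[(1)]
\item the local degrees of $K$ are uniformly bounded over all primes;
\item they are uniformly bounded over all but finitely many primes;
\item the exponent of $\Gal(K/\Q)$ is finite.
\end{enumerate}
Consider also the properties:
\begin{enumerate}[(a)]
\item the local degrees of $K$ are uniformly bounded;
\item $K\subseteq\Q^{(d)}$ for some $d$;
\item there is $\delta$ such that each number field in $K$ is generated by elements of degree at most $\delta$.
\end{enumerate}
Then $(c)\Rightarrow(b)\Rightarrow(a)$. Both implications can be reversed when $K/\Q$ is abelian, and neither can be reversed in general.
\end{mainthm}

Most of the work in \cite{Ch} goes into the two counterexamples. For $(a)\not\Rightarrow(b)$, the constructions of \cite{CZ,Ch} extend extraspecial groups by modules having large irreducible constituents. For $(b)\not\Rightarrow(c)$, the one in \cite{Ch} uses the subgroup structure of extraspecial groups. The groups must then be realized over $\Q$, and for this Shafarevich's theorem on solvable groups is invoked; \cite{Ch} also gives constructions through embedding problems, over cyclotomic fields. Gal and Grizzard \cite{GG} later proved that (c) fails already in $\Q^{(3)}$, using products of dihedral groups, again realized by Shafarevich's theorem.

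We write the fields down instead. The field generated by the square roots of the elements of $\Q^{(2)}$ satisfies (a) but not (b), and $\Q^{(8)}$ satisfies (b) but not (c). Both facts follow in a few lines from one observation: if $\theta$ is a sum of square roots of distinct primes, then $\theta+\lfloor\theta\rfloor$ has exactly one negative conjugate. This is the main simplification.

For the equivalence of (1), (2) and (3) we keep the plan of \cite{Ch}, with lighter tools. The pole of the Dedekind zeta function replaces Chebotarev's theorem, and a count of maximal subgroups replaces Shafarevich's theorem on generators of local $p$-extensions. The short version of this argument given by Checcoli and D\`ebes \cite[\S 2]{CD} uses Chebotarev's theorem, a uniform bound for the ranks of local absolute Galois groups, and the restricted Burnside problem for arbitrary exponent. Like \cite{Ch}, we need Zelmanov's theorem for prime power exponent, which we quote and use once.

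The paper is arranged as follows. Section \ref{local} proves the positive assertions of Theorem \ref{main}. Section \ref{tools} contains two elementary lemmas. Section \ref{examples} gives the counterexamples, and also treats a fourth property considered in \cite{Ch}. Section \ref{zel}, which is not part of the proof, shows that the appeal to Zelmanov's theorem cannot be avoided.

\section{Local degrees and the exponent}\label{local}

All algebraic numbers are taken in $\mathbb{C}$. If $K$ is a Galois extension of a number field $k$, its local degree at a finite place $v$ of $k$ is the supremum of the orders of the decomposition groups at $v$ of the finite Galois subextensions of $K/k$.

We use three textbook facts (see \cite{La}).
\begin{enumerate}[(F1)]
\item The zeta function of a number field has a simple pole at $s=1$.
\item The group $D$ of a finite Galois extension of $p$-adic fields has normal subgroups $P\subseteq I$ such that $P$ is a $p$-group and $D/I$, $I/P$ are cyclic.
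\item A $p$-adic field has only finitely many extensions of a given degree in its algebraic closure.
\end{enumerate}
We also use Zelmanov's theorem \cite{Z1,Z2}.
\begin{enumerate}
\item[(Z)] For every prime power $p^a$ and every $r$, the finite groups with $r$ generators and exponent dividing $p^a$ have bounded order.
\end{enumerate}

\subsection{Extensions of finite exponent}

As in \cite{Ch}, the base can be any number field.

\begin{theorem}\label{exponent}
Statements (1), (2) and (3) are equivalent for every Galois extension $K$ of a number field $k$.
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is trivial. Below, $E/k$ denotes an arbitrary finite Galois subextension of $K/k$.

$(2)\Rightarrow(3)$. Let $B\geq1$ bound almost all local degrees. Suppose that $\sigma\in\Gal(E/k)$ has order $\ell^a>B$, with $\ell$ prime. Let $F\subset F'$ be the fixed fields of $\sigma$ and $\sigma^\ell$. Almost all decomposition groups of $E/F$ have order at most $B$. They are therefore proper subgroups of $\langle\sigma\rangle$, and so lie in $\langle\sigma^\ell\rangle$. Thus almost all primes of $F$ split completely in $F'$, and $\zeta_{F'}$ agrees with $\zeta_F^{\,\ell}$ up to finitely many Euler factors. This contradicts (F1). Hence the exponent of $\Gal(E/k)$ divides $B!$ for every $E$, and so does that of $\Gal(K/k)$.

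$(3)\Rightarrow(1)$. Let $e$ be the exponent of $\Gal(K/k)$. Let $D$ be a decomposition group of $E/k$ at a place $v$ above $p$, and take $P$ as in (F2). Then $[D:P]\leq e^2$. If $p\nmid e$, then $P=1$ and $|D|\leq e^2$.

It remains to bound $|P|$, independently of $E$, at each of the finitely many places $v$ dividing $e$. By (F3), the number $r$ of extensions of $k_v$ of degree at most $pe^2$ is finite. A maximal subgroup of $P$ has index $p$ in $P$, hence index at most $pe^2$ in $D$. So $P$ has at most $r$ maximal subgroups. Choose an element of $P$ outside each of them; the chosen elements generate $P$. Since the exponent of $P$ divides the $p$-part of $e$, (Z) gives the required bound.
\end{proof}

The zeta function argument is classical and goes back to Frobenius. A footnote in \cite{CD}, credited to Jarden, points out that his density theorem is enough for this implication.

\subsection{The abelian case}

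The next statement and the argument for its second half are from \cite{CZ,Ch}.

\begin{proposition}\label{positive}
For every Galois extension $K/\Q$ we have $(c)\Rightarrow(b)\Rightarrow(a)$. If $K/\Q$ is abelian, then also $(a)\Rightarrow(c)$.
\end{proposition}

\begin{proof}
If (c) holds, then $K\subseteq\Q^{(\delta)}$. The group $\Gal(\Q^{(d)}/\Q)$ embeds in a product of copies of $S_d$, so its exponent divides $d!$. Thus (b) implies (a) by Theorem \ref{exponent}.

If $K/\Q$ is abelian and satisfies (a), its group has a finite exponent $e$. The group of a number field in $K$ is then a product of cyclic groups of order at most $e$. So this number field is a compositum of fields of degree at most $e$.
\end{proof}

\section{Signs and $2$-groups}\label{tools}

\subsection{Signs in multiquadratic fields}

Let $p_1,p_2,\ldots$ be the prime numbers and put
\[
F_n=\Q(\sqrt{p_1},\ldots,\sqrt{p_n})\subset\mathbb{R}.
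\]
The automorphisms of $F_n$ are the maps $\sigma_v:\sqrt{p_i}\mapsto(-1)^{v_i}\sqrt{p_i}$, for $v\in\F_2^n$. The \emph{sign function} $s_x:\F_2^n\to\F_2$ of $x\in F_n^*$ is defined by
\[
\operatorname{sign}\sigma_v(x)=(-1)^{s_x(v)}.
\]
Clearly
\begin{equation}\label{rules}
s_{xy}=s_x+s_y,\qquad s_{\sigma_w(x)}(v)=s_x(v+w).
\end{equation}
In particular the sign function of a square is zero.

\begin{lemma}\label{signs}
For a nonempty $S\subseteq\{1,\ldots,n\}$, put $\theta_S=\sum_{i\in S}\sqrt{p_i}$ and $x_S=\theta_S+\lfloor\theta_S\rfloor$. Then $s_{x_S}(v)=\prod_{i\in S}v_i$.
\end{lemma}

\begin{proof}
If $v_i=1$ for all $i\in S$, then $\sigma_v(x_S)=\lfloor\theta_S\rfloor-\theta_S$, which lies in $(-1,0)$ because $\theta_S$ is irrational. For any other $v$, the number $\sigma_v(x_S)$ exceeds this one by at least $2\sqrt2$, so it is positive.
\end{proof}

\subsection{A bound for the nilpotency class}

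The following is a standard observation in the theory of varieties of groups; see \cite{HN} for that theory.

\begin{lemma}\label{class}
If a $2$-group $G$ is a quotient of a subgroup $\Gamma$ of $S_d\times\cdots\times S_d$, then $G$ has nilpotency class at most $d$. This applies in particular when $G=\Gal(E/\Q)$ is a finite $2$-group and $E\subseteq\Q^{(d)}$.
\end{lemma}

\begin{proof}
A Sylow $2$-subgroup $P$ of $\Gamma$ maps onto $G$. Since $2^d\nmid d!$, each projection of $P$ to $S_d$ has order less than $2^d$, hence class at most $d$. The same bound then holds for $P$ and for $G$.

If $E\subseteq\Q^{(d)}$, then $E$ lies in the splitting field of finitely many rational polynomials of degree at most $d$. We take for $\Gamma$ the group of that field.
\end{proof}

\section{The main theorem}\label{examples}

Besides (a), (b) and (c), Checcoli considers the property:
\begin{enumerate}
\item[(d)] the minimal normal subgroups of $\Gal(E/\Q)$ have bounded order as $E$ runs over the finite Galois subextensions of $K/\Q$.
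\end{enumerate}
Note that (d) holds whenever all these groups are $2$-groups, for then their minimal normal subgroups have order $2$. The next result contains Theorem 2 of \cite{Ch} (in the numbering of the arXiv version).

\begin{mainthm}\label{second}
For infinite Galois extensions of $\Q$:
\begin{enumerate}[(1)]
\item $(c)\Rightarrow(b)\Rightarrow(a)$;
\item $(b)\Rightarrow(d)$.
\end{enumerate}
The four properties satisfy no implications beyond those that follow from these. More precisely:
\begin{enumerate}[(i)]
\item $\Q^{(8)}$ does not satisfy (c);
\item the field $K_0=\Q(\sqrt{x}:x\in\Q^{(2)})$ satisfies (a) and (d), but not (b);
\item neither of (a) and (d) implies the other.
\end{enumerate}
\end{mainthm}

Part (1) is in Proposition \ref{positive}. Parts (i) and (ii) are all that is still missing from Theorem \ref{main}, so we begin with them.

\subsection{Proof of (i)}

Fix $m\geq1$ and put
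\[
F=F_{2m},\qquad x=x_{\{1,2\}}\,x_{\{3,4\}}\cdots x_{\{2m-1,2m\}},\qquad L=F(\sqrt{x}).
\]
Each factor of $x$ has degree at most $4$, so its square roots have degree at most $8$. Hence $L\subseteq\Q^{(8)}$. By Lemma \ref{signs}, the sign function of $x$ is
\[
q(v)=v_1v_2+v_3v_4+\cdots+v_{2m-1}v_{2m}.
\]
In particular $x$ is not a square in $F$.

For $w\neq0$, the function $v\mapsto q(v+w)-q(v)$ is affine with nonzero linear part $\sum_j(w_{2j}v_{2j-1}+w_{2j-1}v_{2j})$. By (\ref{rules}), no $\sigma_w\neq1$ can fix an element with sign function $q$. So every such element of $F$ has degree $4^m$.

Any set of generators of $L$ contains an element $y=t+u\sqrt{x}$ with $t,u\in F$ and $u\neq0$. Let $\delta$ be its degree over $\Q$. The number $y'=t-u\sqrt{x}$ is a conjugate of $y$, so
\[
z=(y-y')^2=4u^2x
\]
has at most $\binom{\delta}{2}$ conjugates. But $s_z=q$, so $z$ has $4^m$ conjugates. Therefore $\delta>2^m$. As $m$ is arbitrary, (c) fails. \qed

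\begin{remark}
The number fields used in \cite{Ch} are Galois. This refinement is not needed for the theorem, but it holds here too. Let $M\subseteq\Q^{(8)}$ be the Galois closure of $L$, and let $X\subseteq F^*/F^{*2}$ be generated by the conjugates of $x$. By Kummer theory, $M=\bigoplus_{\xi\in X}F\sqrt{\xi}$ is the decomposition of $M$ into eigenspaces for $\Gal(M/F)$. For each $\xi\in X$, either $s_\xi$ or $s_\xi-q$ is affine, and the summands of the first kind add up to a proper subfield. So any set of generators of $M$ contains some $y$, of degree $\delta$ say, with a nonzero component $u\sqrt{\xi}$ of the second kind. This component is a rational linear combination of conjugates of $y$, so $u^2\xi$ has degree at most $\delta!$. Its sign function is $q$ plus an affine function, and is again fixed by no nonzero translation. Hence $\delta!\geq4^m$.

The form $q$ is the one attached to an extraspecial $2$-group, so the example owes its shape to \cite{Ch}, where the use of such groups is, according to \cite{GG}, an idea of Lucchini. The value $8$ is not the smallest possible; see \cite{GG}.
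\end{remark}

\subsection{Proof of (ii)}\label{proofii}

The field $K_0$ is an infinite Galois extension of $\Q$. For $g\in\Gal(K_0/\Q)$, the element $g^2$ fixes $\Q^{(2)}$, and so $g^4=1$. This gives (d), and (a) follows from Theorem \ref{exponent}.

Fix $n\geq1$ and let $x=x_{\{1,\ldots,n\}}$. For each $v\in\F_2^n$ choose a square root $\alpha_v$ of $\sigma_v(x)$, and put
\[
E_n=F_n(\alpha_v:v\in\F_2^n)\subseteq K_0.
\]
This is a Galois extension of $\Q$, and $G=\Gal(E_n/\Q)$ is a $2$-group. We show that its class exceeds $n$.

To each $a$ in the normal subgroup $A=\Gal(E_n/F_n)$ attach the function $f_a:\F_2^n\to\F_2$ given by $a(\alpha_v)=(-1)^{f_a(v)}\alpha_v$. The map $a\mapsto f_a$ is a homomorphism. Let $\epsilon_1,\ldots,\epsilon_n$ be the standard basis of $\F_2^n$, and let $g_i\in G$ extend $\sigma_{\epsilon_i}$. Since $g_i(\alpha_v)=\pm\alpha_{v+\epsilon_i}$, the commutator $[a,g_i]=a^{-1}g_i^{-1}ag_i\in A$ satisfies
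\[
f_{[a,g_i]}(v)=f_a(v+\epsilon_i)-f_a(v).
\]

Complex conjugation $c$ lies in $A$, and $f_c(v)=s_x(v)=v_1v_2\cdots v_n$ by Lemma \ref{signs}. Taking commutators with $g_1,\ldots,g_n$ in turn removes the factors $v_1,\ldots,v_n$ one at a time. The function attached to
\[
[\cdots[[c,g_1],g_2],\ldots,g_n]
\]
is therefore the constant $1$, and this commutator is not trivial.

So $G$ has class greater than $n$, and Lemma \ref{class} gives $E_n\not\subseteq\Q^{(n)}$. Thus $K_0$ lies in no $\Q^{(n)}$. \qed

\medskip
The proof of Theorem \ref{main} is now complete.

\begin{remark}
The example does not depend on (Z). A $p$-adic field $k$ has $4$ square classes if $p$ is odd, and $2^{[k:\Q_2]+2}$ if $p=2$. Applying this twice bounds the local degrees of $K_0$ by $16$ at odd primes and by $2^{13}$ at $2$.

The commutator computation is the familiar one for the wreath product $C_2\wr C_2^{\,n}$; compare \cite{Li}. The choice of $x$ is an archimedean version of a device from \cite[Ch.~2]{Se}, also used in \cite{Ch}, which we shall meet in the proof of (iii).
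\end{remark}

\subsection{Proof of (2)}

This is a condensed form of the argument in \cite{Ch}. A finite Galois extension $E\subseteq\Q^{(d)}$ of $\Q$ lies in a compositum $M=M_1\cdots M_r$ of Galois extensions of degree at most $d!$. Let $G_j$ be the image of $\Gal(M/M_1\cdots M_j)$ in $G=\Gal(E/\Q)$. Then
\[
G=G_0\supseteq G_1\supseteq\cdots\supseteq G_r=1
\]
are normal subgroups of $G$, and $[G_j:G_{j+1}]\leq d!$. Given a minimal normal subgroup $W$, take the last $j$ with $W\subseteq G_j$. By minimality $W\cap G_{j+1}=1$, so $|W|\leq d!$. \qed

\subsection{Proof of (iii)}

The field generated by the roots of unity of $2$-power order satisfies (d). Its group has infinite exponent, so it does not satisfy (a).

For the other direction, note that $\sqrt{-3}\in K_0$, and let $K_1$ be generated by the cube roots of the elements of $K_0$. It is Galois over $\Q$ with exponent dividing $12$, so it satisfies (a). Put $E=E_n(\sqrt{-3})$. By \S\ref{proofii}, $G=\Gal(E/\Q)$ is a $2$-group of class greater than $n$.

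By (F1), some rational prime splits completely in $E$. Following \cite{Se}, choose $y\in E$ with valuation $1$ at one prime above it and valuation $0$ at the others. The conjugates $g(y)$, $g\in G$, are independent modulo cubes. Their cube roots generate over $E$ a field $E'\subseteq K_1$, Galois over $\Q$, with $A=\Gal(E'/E)\simeq\F_3^{|G|}$. Conjugation by $G$ permutes the coordinate axes of $A$ regularly, so $G$ acts faithfully on $A$.

By Maschke's theorem, $A$ is a direct product of minimal normal subgroups $W_j$ of $\Gal(E'/\Q)$. Then $G$ embeds in the product of the symmetric groups on the sets $W_j$, and Lemma \ref{class} forces $|W_j|>n$ for some $j$. Hence $K_1$ does not satisfy (d). \qed

\section{The role of Zelmanov's theorem}\label{zel}

One may hope for a proof of Theorem \ref{main} that does without (Z). We show that any such proof would be a new solution of the restricted Burnside problem for odd prime powers. Let $p$ be an odd prime. We need two known results.
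\begin{itemize}
\item (Shafarevich \cite{Sh}) The group $\Phi$ of the maximal $p$-extension of $\Q_p$ is a free pro-$p$ group of rank $2$.
\item (Neukirch \cite{Ne}) If $\Lambda/\Q_p$ is a finite Galois extension whose group $H$ is solvable of odd order, then some Galois extension of $\Q$ with group $H$ has completion $\Lambda$ at $p$.
\end{itemize}

\begin{proposition}
The implication $(3)\Rightarrow(1)$ of Theorem \ref{main} implies (Z) for every odd prime $p$.
\end{proposition}

\begin{proof}
Fix $r$ and $a$, and choose an open normal subgroup $U$ of $\Phi$ of index $p^j\geq r$. By Schreier's formula, $U$ is free pro-$p$ of rank $p^j+1$. So any finite group $P$ with $r$ generators and exponent dividing $p^a$ has the form $U/N$, with $N$ open. Let $N_0$ be the intersection of the finitely many conjugates of $N$ in $\Phi$. Then $U/N_0$ embeds in a power of $P$. Hence $H=\Phi/N_0$ is a finite $p$-group of exponent dividing $p^{a+j}$, and $|H|\geq|P|$.

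By Neukirch's theorem there is a Galois extension $E_P/\Q$ with group $H$ and local degree $|H|$ at $p$. The compositum of $\Q^{(2)}$ and all the fields $E_P$ is an infinite Galois extension of exponent dividing $2p^{a+j}$. Its local degree at $p$ is finite by hypothesis, and it bounds $|P|$ for every $P$.
\end{proof}

\end{document}
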